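\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[On the size of supersolvable line arrangements]
{On the number of lines in a supersolvable line arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14N20; Secondary 52C35, 05B25}
\keywords{supersolvable line arrangement, modular point, divided differences}

\begin{abstract}
Abe and Dimca proved that, in characteristic zero, a supersolvable line arrangement with a modular point of maximal multiplicity $m$ has at most $3m-3$ lines. We give a short, self-contained proof, based on polynomial interpolation in one variable. It remains valid over any field of characteristic at least $m$.
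\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be a set of $d$ lines in the projective plane $\PP^2$ over a field $\K$. The {\it multiplicity} of a point is the number of lines of $\A$ containing it, and the points of multiplicity at least two are the {\it intersection points}. Such a point is {\it modular} if it is joined to every other intersection point by a line of $\A$. When a modular point exists, one says that $\A$ is {\it supersolvable}.

Following work of Hanumanthu and Harbourne \cite{HaHa} on the classification of these arrangements, Abe and Dimca obtained the bound below, see \cite[Theorem 1.1 and Section 2]{AD}. The purpose of this note is to give a simpler proof of it.

\begin{thm}[Abe--Dimca]
\label{thm1}
Suppose that $\K$ has characteristic zero and that $\A$ is supersolvable. If $m\geq 2$ is the largest multiplicity of a modular point of $\A$, then $d\leq 3m-3$.
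\end{thm}

Over $\C$, equality is attained for every $m\geq 3$ by the full monomial arrangement
\begin{equation}
\label{FMA}
xyz(x^N-y^N)(y^N-z^N)(x^N-z^N)=0, \qquad N=m-2.
\end{equation}

As observed by Anzis and Toh\u aneanu \cite{AT}, bounds of this kind are dual to lower bounds on the number of directions determined by a finite set in the affine plane. Our argument also gives the following result.

\begin{prop}
\label{prop1}
Let $\K$ be any field of characteristic $\ell>0$.
\begin{enumerate}
\item The conclusion of Theorem \ref{thm1} holds over $\K$ whenever $m\leq \ell$.
\item Any $n$ non-collinear points of $\K^2$ determine at least $\min\{\frac{n+3}{2},\ell+1\}$ directions.
\end{enumerate}
\end{prop}

The condition in (1) cannot be relaxed to $m\leq\ell+1$, as one sees by taking all $\ell^2+\ell+1$ lines defined over $\F_\ell$. For $\K=\F_\ell$ and $n\leq \ell$, claim (2) is the theorem of R\'edei, Megyesi and Sz\H{o}nyi \cite{Re,Szo}.

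We now compare the available methods. The proof in \cite{AD} combines the freeness of supersolvable arrangements \cite{JT}, Ziegler's restriction theorem \cite{Z}, and Abe's bound on the exponents of a balanced multiarrangement \cite{Ab}. A second route starts again from freeness, which supplies a vector field of degree $m-1$ tangent to all the lines. These lines lie in the inflection curve of the field, of degree $3(m-1)$, and one has to deal with the possibility that the equation of this curve vanishes identically. For this classical way of counting invariant lines see \cite{AGL,Pe}, and for its recent use in arrangement theory see \cite[Proposition 3.4]{MSS}. A third route is to specialize the configuration to a large prime field, as in \cite{VWW}, and then apply Sz\H{o}nyi's theorem, which is proved with lacunary polynomials.

The proof below uses none of these results. We interpolate the slopes of the $d-m$ lines missing the modular point by a polynomial $P\in\K(x)[y]$. Unless these lines are concurrent, the degree $r$ of $P$ satisfies
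$$r\leq m-1 \qquad\text{and}\qquad d-m\leq 2r-1.$$
The idea behind the second inequality is not new: it is the inflection argument, in a form where non-vanishing is read off from one leading coefficient. The closest earlier work known to us is that of Sziklai \cite[Section 2]{Szi} on equality in Sz\H{o}nyi's bound. There essentially the same polynomial $P$ is obtained over $\F_\ell$, by dividing $X^\ell-X$ by the R\'edei polynomial, and it is differentiated as we do here. Our contribution is Lemma \ref{lem1}, which yields the first inequality over any field from the textbook recurrence for divided differences. It replaces both the freeness theorem and the passage to a finite field.

\section{Proof of Theorem \ref{thm1}}

Let $p$ be a modular point of multiplicity $m$, and let $L_1,\ldots,L_n$ be the lines of $\A$ missing $p$, so that $n=d-m$. Choose affine coordinates $x,y$ such that one line of $\A$ through $p$ is the line at infinity, and the other $m-1$ are the vertical lines $x=s$, for $s$ in a set $S\subset\K$. Then $L_i$ has an equation
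$$y=h_i(x)=a_ix+b_i.$$

The $h_i$ are distinct elements of the field $\K(x)$. By Lagrange interpolation over this field, for each set $I\subset\{1,\ldots,n\}$ with $k+1$ elements there is a unique polynomial $P_I\in\K(x)[y]$ of degree at most $k$ such that
$$P_I(h_i)=a_i \quad\text{for all } i\in I.$$
Let $c_I\in\K(x)$ be the coefficient of $y^k$ in $P_I$, known as a {\it divided difference} of order $k$. Let $V_k\subset\K(x)$ be the $\K$-vector space spanned by all the $c_I$ with $|I|=k+1$.

For $k=1$ we have
\begin{equation}
\label{eq1}
c_{\{i,j\}}=\frac{a_i-a_j}{h_i-h_j}=
\begin{cases}
0 & \text{if $L_i$ and $L_j$ are parallel,}\\
1/(x-s) & \text{if $L_i$ and $L_j$ meet on $x=s$.}
\end{cases}
\end{equation}
In the second case $s\in S$, because $p$ is modular. Therefore
\begin{equation}
\label{eq2}
\dim_{\K}V_1\leq m-1.
\end{equation}

\begin{lem}
\label{lem1}
For $k\geq 2$, both $V_k$ and $xV_k$ are contained in $V_{k-1}$.
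\end{lem}

\begin{proof}
Let $|I|=k+1$. For distinct $i,j\in I$ one has the Aitken--Neville identity
$$(h_i-h_j)P_I=(y-h_j)P_{I\setminus\{j\}}-(y-h_i)P_{I\setminus\{i\}},$$
since the two sides have degree at most $k$ and agree at $y=h_t$ for all $t\in I$. Comparing the coefficients of $y^k$ gives
$$(h_i-h_j)c_I=c_{I\setminus\{j\}}-c_{I\setminus\{i\}}\in V_{k-1}.$$
If two of the differences $h_i-h_j$ are linearly independent over $\K$, then they span $\K+\K x$, and so $c_I$ and $xc_I$ lie in $V_{k-1}$.

Otherwise these differences are constant multiples of one another, so the quotient $u=(a_i-a_j)/(h_i-h_j)$ is the same for all distinct $i,j\in I$. Fixing $j\in I$, we get $P_I=a_j+u(y-h_j)$ by uniqueness. Since $k\geq2$, this gives $c_I=0$.
\end{proof}

To prove Theorem \ref{thm1} we have to show that $n\leq 2m-3$. This is clear for $n\leq1$, so assume $n\geq 2$.

\medskip

\noindent{\bf Case 1: the lines $L_i$ have a common point $q\in\PP^2$.}

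The line $\overline{pq}$ is in $\A$, so $q$ has multiplicity $n+1$. Every intersection point other than $p$ lies on some $L_i$, so $q$ is modular. The maximality of $m$ gives $n\leq m-1\leq 2m-3$.

\medskip

\noindent{\bf Case 2: the lines $L_i$ have no common point in $\PP^2$.}

Put $P=P_{\{1,\ldots,n\}}$ and $r=\deg_yP\leq n-1$. Then $r\geq2$. Indeed, otherwise every $c_{\{i,j\}}$ would equal the coefficient of $y$ in $P$, and by \eqref{eq1} the $L_i$ would either all be parallel or all cross some vertical line at the same point.

Let $c\neq0$ be the leading coefficient of $P$. For any set $I$ of $r+1$ indices we have $P_I=P$ by uniqueness, and hence $c=c_I\in V_r$. Applying Lemma \ref{lem1} $r-1$ times, we find that
$$c,\ xc,\ \ldots,\ x^{r-1}c\in V_1.$$
These $r$ elements are linearly independent over $\K$, so \eqref{eq2} yields
\begin{equation}
\label{eq3}
r\leq m-1.
\end{equation}

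Next, differentiate the identity $P(x,h_i(x))=a_i$ with respect to $x$. As $h_i'=a_i=P(x,h_i)$, the result says that $h_i$ is a root of
$$E=\frac{\partial P}{\partial x}+P\,\frac{\partial P}{\partial y}\in\K(x)[y].$$
The first summand has degree at most $r<2r-1$, and the second has leading term $rc^2y^{2r-1}\neq 0$. Thus $E$ has degree $2r-1$. It has the $n$ distinct roots $h_1,\ldots,h_n$, and therefore
\begin{equation}
\label{eq4}
n\leq 2r-1\leq 2m-3.
\end{equation}
This proves Theorem \ref{thm1}. \qed

\begin{rk}
\label{rkFMA}
For the arrangement \eqref{FMA}, take $p=(0:1:0)$ and the chart $z=1$. The lines $L_i$ are $y=0$, $y=\zeta$ and $y=\zeta x$, where $\zeta^N=1$. One finds
$$P=\frac{y^{N+1}-y}{x^{N+1}-x},\qquad
E=\frac{(N+1)\,y\,(y^N-1)(y^N-x^N)}{(x^{N+1}-x)^2}.$$
Here $r=m-1$, and the roots of $E$ are exactly the $h_i$.
\end{rk}

\section{Proof of Proposition \ref{prop1}}

In Section 2 the characteristic was used only to ensure that $rc^2\neq0$. If $m\leq\ell$, then $2\leq r<\ell$ by \eqref{eq3}, so this still holds. Claim (1) follows.

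For (2), let $m$ be the number of directions determined by the non-collinear points $(a_i,b_i)$, $i=1,\ldots,n$. We may assume that $m\leq\ell$. The lines $L_i: y=a_ix+b_i$ have no common point in $\PP^2$. They miss the point $p$ at infinity on the vertical lines. The line joining $p$ to $L_i\cap L_j$ is
$$x=-\frac{b_i-b_j}{a_i-a_j}$$
if $a_i\neq a_j$, and it is the line at infinity otherwise. Hence there are exactly $m$ such joining lines. Together with the $L_i$, they form an arrangement in which $p$ is a modular point of multiplicity $m$. Case 2 above did not use the maximality of $m$, so \eqref{eq4} applies and gives $m\geq (n+3)/2$. \qed

\end{document}
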